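\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{\sc Theorem}[subsection]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{maintheorem}{\sc Theorem}
\renewcommand{\themaintheorem}{{\bf\Alph{maintheorem}}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[A Hilbert basis theorem for hereditary rings]{A Hilbert basis theorem for hereditary rings and coherence of Lie algebras}
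\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a hereditary ring which embeds in an artinian ring, for instance a free ideal ring. We prove that polynomial rings over $R$ in any number of variables are coherent, and that their finitely generated $R$-flat modules are finitely presented. The same holds for twisted extensions of Poincar\'e--Birkhoff--Witt type. We deduce that, in a Lie algebra with a free ideal of finite codimension, every finitely generated subalgebra is finitely presented. These are counterparts of a theorem of Raynaud and Gruson on commutative rings and of a theorem of Feighn and Handel on groups. The proof replaces $R$-modules by an abelian category of two-term complexes in which $R$ is a noetherian object.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and outline of the method.}
Hilbert's basis theorem fails for coherent rings: Soublin \cite{Soublin} found a commutative coherent ring $R$ such that $R[x]$ is not coherent. One is thus led to ask which rings are \emph{stably coherent}, that is, have all their polynomial rings $R[x_1,\dots,x_n]$ coherent. For commutative domains of homological dimension one the answer is due to Raynaud and Gruson \cite{RG}. If $R$ is a Pr\"ufer domain, then finitely generated $R$-flat modules over $R[x_1,\dots,x_n]$ are finitely presented, and so $R$ is stably coherent; see also \cite[Chapter 7]{Glaz}.

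This paper deals with the corresponding problem for noncommutative hereditary rings, where no localization at primes is available. We know of three kinds of earlier results. Firstly, free algebras and related constructions are coherent over noetherian coefficient rings, by work of Choo, Lam and Luft \cite{CLL}, Gersten \cite{Gersten}, \AA berg \cite{Aberg}, and Bondal and Zhdanovskiy \cite{BZ}. This gives stable coherence by absorbing the variables into the coefficients. It requires a special presentation of $R$, and it does not allow the variables to act on $R$ by arbitrary automorphisms or derivations. Secondly, for connected graded algebras there is Piontkovski's criterion \cite[Proposition 3.2]{Piontkovski}, which depends on the grading. Thirdly, Jaikin-Zapirain and Linton \cite{JL} proved that a ring of global dimension two is coherent if it embeds in a division ring of weak dimension at most one over it. This applies to one variable over a free ideal ring (a \emph{fir}), but a second variable raises the global dimension to three. To our knowledge, it was not known whether $R[x,y]$ is coherent for every fir $R$.

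The twisted version of the problem has an interest of its own. Feighn and Handel \cite{FH} showed that finitely generated subgroups of free-by-cyclic groups are finitely presented. The natural analogue concerns a Lie algebra $\fk g$ with an ideal $\fk n$ which is free and has finite codimension. Here $U(\fk g)$ is a ring of differential operators in $\dim\fk g/\fk n$ variables over the free algebra $U(\fk n)$, and in general it carries no grading.

We solve both problems by a change of abelian category. A rank function on the projective $R$-modules gives an Euler characteristic $\chi$ on finitely presented modules. Since $\chi$ takes negative values, it does not bound ascending chains. We therefore move the negative modules to cohomological degree one. This yields an abelian category $\cH$ of two-term complexes on which $\chi$ is non-negative, and in which $R$ is noetherian. Hilbert's argument with leading coefficients can be carried out inside $\cH$, and its conclusion for complexes gives coherence for modules.

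Several ingredients are known. The study of modules through $\chi$ comes from Cohn \cite[Chapter 5]{Cohn} and Schofield \cite{Schofield}, and $\cH$ is a tilt in the sense of Happel, Reiten and Smal\o\ \cite{HRS}. The use of a discrete additive function to prove that a tilt is noetherian is familiar from stability conditions \cite{Bridgeland}. A form of Hilbert's theorem for noetherian hearts appears in the work of Abramovich and Polishchuk \cite{AP}. What we add is that a hereditary ring with a rank function has a noetherian tilt, that this persists under twisted polynomial extensions, and that it forces coherence.

\subsection{Statement of the main results.}
A \emph{rank function} on a ring $R$ is a homomorphism $\rho:K_0(R)\to\mathbb Z$ which is positive on non-zero finitely generated projective modules. Every fir has one. So does every subring $R$ of a left artinian ring $\Lambda$, namely $\rho(P)=\mathrm{length}(\Lambda\otimes_RP)$.

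The extensions we consider are the \emph{PBW extensions} of Subsection \ref{ss:Hilbert}. They include Ore extensions $T[x;\sigma,\delta]$ with $\sigma$ bijective, skew Laurent extensions, and crossed products with enveloping algebras of finite dimensional Lie algebras. Each one comes with a family of automorphisms of the base ring, called its \emph{twists}. The following is proved as Theorem \ref{thm:rings}.

\begin{maintheorem}
Let $R$ be a hereditary ring with a rank function $\rho$. Let $S$ be obtained from $R$ by finitely many successive PBW extensions, whose twists map $R$ onto itself and preserve $\rho$. Then
\begin{enumerate}
\item every finitely generated $S$-module which is flat over $R$ is finitely presented;
\item $S$ is left and right coherent.
\end{enumerate}
In particular, $R$ is stably coherent.
\end{maintheorem}

For a fir the condition on $\rho$ is automatic. Applied to enveloping algebras, Theorem {\bf A} gives homological finiteness properties of Lie algebras. Passing from these to finite presentations needs a further argument, which for groups is provided by the splitting theorem of Bieri and Strebel \cite{BS}. We use instead a prolongation process in the style of differential algebra, which makes no use of subalgebras of codimension one. The outcome is Theorem \ref{thm:Lie}:

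\begin{maintheorem}
Let $\fk g$ be a Lie algebra over any field, with an ideal of finite codimension which is a free Lie algebra. Then $U(\fk g)$ is coherent, and every finitely generated subalgebra of $\fk g$ is finitely presented and of type $FP_\infty$.
\end{maintheorem}

Lastly, Theorem \ref{thm:sharp} shows that both hypotheses on $R$ are needed, already for one central variable. In particular, the theorem of Raynaud and Gruson does not extend to noncommutative semihereditary domains.

\begin{maintheorem}
There are a hereditary ring $R_1$ and a left and right B\'ezout domain $R_2$ such that neither $R_1[x]$ nor $R_2[x]$ is right coherent.
\end{maintheorem}

\subsection{Conventions and notation.}
Rings have an identity, and modules are left modules unless otherwise stated. A ring is \emph{hereditary} if all its left ideals and all its right ideals are projective. It is \emph{left coherent} if its finitely generated left ideals are finitely presented. In that case finitely presented modules are closed under kernels, cokernels and extensions. A rank function is transferred to right modules through the duality $P\mapsto P^*=\Hom_R(P,R)$.

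A \emph{torsion pair} over a ring $T$ is a pair $(\cN,\cM)$ of classes of modules, closed under isomorphisms, such that $\Hom_T(\cN,\cM)=0$ and every module has a submodule in $\cN$ with quotient in $\cM$. Then both classes are closed under extensions and direct sums, $\cN$ is closed under quotients, and $\cM$ is closed under submodules. We write $D(T)$ for the derived category of all $T$-modules, and we regard a module as a complex in degree zero.

The letter $\Bbbk$ denotes an arbitrary field. We use the Shirshov--Witt theorem in the following form: subalgebras of free Lie algebras are free, and graded subalgebras are free on homogeneous elements \cite[Chapter 2]{Reutenauer}. The enveloping algebra of a free Lie algebra is a free associative algebra, and hence a fir \cite{Cohn}. The standard basis of $\NN^n$ is $\epsilon_1,\dots,\epsilon_n$, and $|\alpha|=\sum_i\alpha_i$.

\section{Hereditary rings and noetherian categories of complexes.}

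\subsection{The torsion pair attached to a rank function.}\label{ss:pair}
In this subsection $R$ is a hereditary ring with a rank function $\rho$. The two lemmas below are essentially contained in \cite{Cohn,Schofield}; we include their short proofs.

\begin{lemma}\label{lem:acc}
Let $Q_1\subseteq Q_2\subseteq\cdots$ be finitely generated submodules of a projective left or right $R$-module. If $\rho(Q_i)\leq m$ for all $i$, then the chain is stationary.
\end{lemma}
\begin{proof}
The union $Q$ is projective. By Albrecht's theorem \cite{Albrecht}, projective modules over a semihereditary ring are direct sums of finitely generated modules. Any finite partial sum in such a decomposition of $Q$ lies in some $Q_i$, and is a direct summand of it. So there are at most $m$ non-zero summands, and $Q$ is finitely generated.
\end{proof}

Write a finitely presented module as $M=F/K$, with $F$ and $K$ finitely generated projective, and put
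$$\chi(M)=\rho(F)-\rho(K).$$
This is well defined by Schanuel's lemma, and is additive on short exact sequences. We call $M$ \emph{negative} if $\chi(M/M')<0$ for every proper finitely generated submodule $M'$. We call $M$ \emph{non-negative} if $\chi(M')\geq0$ for every finitely generated submodule $M'$. Both terms include finite presentation. Looking at the image, we see that every map from a negative module to a non-negative one is zero.

\begin{lemma}\label{lem:t}
Every finitely presented module $M$ has a negative submodule $tM$ such that $M/tM$ is non-negative.
\end{lemma}
\begin{proof}
Write $M=F/K$ as above. Among the finitely generated modules $Q$ with $K\subseteq Q\subseteq F$, let $\mathcal Q$ be the set of those of least rank. For $Q\in\mathcal Q$ the restriction $Q^*\to K^*$ is injective. Indeed, if $\varphi:Q\to R$ vanishes on $K$, then $Q\cong\ker\varphi\oplus\operatorname{im}\varphi$, and minimality of the rank gives $\operatorname{im}\varphi=0$.

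A descending chain $(Q_i)$ in $\mathcal Q$ therefore gives an ascending chain $(Q_i^*)$ of constant rank in $K^*$. By Lemma \ref{lem:acc} the maps $Q_i^*\to Q_{i+1}^*$ are eventually bijective, and so $Q_i=Q_{i+1}$ for large $i$. Thus $\mathcal Q$ has a minimal element $Q$.

Put $tM=Q/K$, and let $Q'$ be finitely generated. If $K\subseteq Q'\subsetneq Q$, then $\rho(Q')>\rho(Q)$, so $tM$ is negative. If $Q\subseteq Q'\subseteq F$, then $\rho(Q')\geq\rho(Q)$, so $M/tM$ is non-negative.
\end{proof}

It follows that $tM$ is functorial in $M$, and that negative modules are closed under finite direct sums and finitely presented quotients. Following \cite{CB}, we extend this decomposition to all modules. Let $\cN_R$ be the class of quotients of direct sums of negative modules, and let
$$\cM_R=\{Y\mid \Hom_R(N,Y)=0\text{ for every negative module }N\}.$$
Since negative modules are finitely presented, $\cM_R$ is closed under direct limits. It contains $R$, and so it contains every flat module, by Lazard's theorem. If $Y=\varinjlim Y_i$ with each $Y_i$ finitely presented, the exact sequence
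$$0\to\varinjlim tY_i\to Y\to\varinjlim Y_i/tY_i\to0$$
shows that $(\cN_R,\cM_R)$ is a torsion pair. By Lemma \ref{lem:t}, the finitely presented modules in $\cN_R$ are the negative ones, and those in $\cM_R$ are the non-negative ones.

\subsection{The abelian category of two-term complexes.}\label{ss:heart}
Let now $T$ be any ring. Call a torsion pair $(\cN,\cM)$ over $T$ \emph{admissible} if $\cM$ contains $T$ and is closed under direct limits. Its \emph{heart} is the full subcategory
$$\cH=\{X\in D(T)\mid H^0X\in\cM,\ H^1X\in\cN,\ H^jX=0\text{ for }j\neq0,1\}.$$
By \cite[Chapter I, \S2]{HRS}, the category $\cH$ is abelian, and its short exact sequences are given by the triangles of $D(T)$ with all three vertices in $\cH$. Thus a short exact sequence $0\to X\to Y\to Z\to0$ in $\cH$ yields an exact sequence of modules
\begin{equation}\label{eq:six}
0\to H^0X\to H^0Y\to H^0Z\to H^1X\to H^1Y\to H^1Z\to0.
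\end{equation}
Subobjects, images and intersections of complexes will always be taken in $\cH$. The next lemma is a special case of results of Parra and Saor\'in \cite{PS}.

\begin{lemma}\label{lem:union}
Let $Y_0\subseteq Y_1\subseteq\cdots$ be subobjects of $Y\in\cH$ such that $\varinjlim H^jY_m\to H^jY$ is bijective for $j=0,1$. If $Z\subseteq Z'$ are subobjects of $Y$ with $Z\cap Y_m=Z'\cap Y_m$ for all $m$, then $Z=Z'$.
\end{lemma}
\begin{proof}
The category $\cH$ is closed under direct sums in $D(T)$, so direct sums in $\cH$ exist and are exact. Given a sequence $X_0\to X_1\to\cdots$ in $\cH$, the cone of the endomorphism $1-\mathrm{shift}$ of $\bigoplus X_m$ has cohomology $\varinjlim H^jX_m$. So the cone lies in $\cH$, and we get an exact sequence
$$0\to\textstyle\bigoplus X_m\to\bigoplus X_m\to\varinjlim X_m\to0$$
in $\cH$. Hence colimits of sequences commute with $H^j$, and they are exact by the snake lemma. It follows that $Y=\varinjlim Y_m$. As $Z\cap Y_m$ is the kernel of $Y_m\to Y/Z$, we obtain $Z=\varinjlim(Z\cap Y_m)$, and likewise for $Z'$.
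\end{proof}

We say that an admissible torsion pair is \emph{noetherian} if there is a class $\cG$ of objects of $\cH$, containing $T$, such that:
\begin{enumerate}[(N1)]
\item $H^0G$ and $H^1G$ are finitely presented for all $G\in\cG$;
\item if $Z'$ is a proper subobject of $Z\in\cH$, then some morphism $G\to Z$ with $G\in\cG$ does not factor through $Z'$;
\item every $G\in\cG$ satisfies the ascending chain condition on subobjects.
\end{enumerate}

\begin{proposition}\label{prop:coherent}
If $(\cN,\cM)$ is noetherian, then every finitely generated module in $\cM$ is finitely presented. In particular, $T$ is left coherent.
\end{proposition}
\begin{proof}
By (N2), a noetherian object $Z$ is a quotient of a finite direct sum of objects of $\cG$. So $H^1Z$ is finitely generated, by \eqref{eq:six}.

Consider an exact sequence of modules $0\to P\to T^a\to M\to0$ with $M\in\cM$. All its terms lie in $\cM$, so it is also exact in $\cH$. Hence $P$ is a noetherian object. Choose an exact sequence $0\to K\to G\to P\to0$ in $\cH$, where $G$ is a finite direct sum of objects of $\cG$. Then
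$$H^0G\to P\to H^1K\to H^1G\to0$$
is exact. Since $K$ is noetherian, $H^1K$ is finitely generated. Since $H^1G$ is finitely presented, the kernel of $H^1K\to H^1G$ is finitely generated. So is $H^0G$, and therefore so is $P$. The last assertion holds because left ideals belong to $\cM$.
\end{proof}

\subsection{The noetherian property in the hereditary case.}
We return to the situation of Subsection \ref{ss:pair}.

\begin{proposition}\label{prop:base}
If $R$ is hereditary with a rank function, then $(\cN_R,\cM_R)$ is noetherian.
\end{proposition}
\begin{proof}
Let $\cB$ consist of all objects of $\cH$ with finitely presented cohomology. We check (N2) and (N3) for $\cG=\cB$.

For (N2), suppose that every morphism from an object of $\cB$ to $Z$ factors through $Z'$, and put $W=Z/Z'$. Taking morphisms from $R$, we see that $H^0Z'\to H^0Z$ is onto. As $R$ is hereditary, $Z\cong H^0Z\oplus H^1Z[-1]$. So every map $N\to H^1Z$ with $N$ negative is induced by a morphism $N[-1]\to Z$, and therefore lifts to $H^1Z'$. In particular $H^1Z'\to H^1Z$ is onto. By \eqref{eq:six}, we have $H^1W=0$ and an exact sequence
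$$0\to H^0W\to H^1Z'\to H^1Z\to0.$$
Let $w\in H^0W$. Since $H^1Z'\in\cN_R$, we can write $w=g(v)$ for some $g:N\to H^1Z'$ with $N$ negative and $v\in N$. The module $N/Rv$ is negative, so the induced map $N/Rv\to H^1Z$ lifts to $H^1Z'$. This gives $h:N\to H^1Z'$ such that $h(v)=0$ and $g-h$ takes values in $H^0W$. But $H^0W\in\cM_R$, so $g=h$ and $w=0$. Thus $W=0$.

Next, $\cB$ is closed under kernels and cokernels in $\cH$. Indeed, the cone $C$ of a morphism $f$ of $\cB$ has finitely presented cohomology. The triangle $(\ker f)[1]\to C\to\operatorname{coker}f$ gives $H^0(\ker f)=H^{-1}C$, $H^1(\operatorname{coker}f)=H^1C$, and an exact sequence
$$0\to H^1(\ker f)\to H^0C\to H^0(\operatorname{coker}f)\to0.$$
This is the torsion decomposition of $H^0C$, so its terms are finitely presented by Lemma \ref{lem:t}.

For $X\in\cB$ put $\chi(X)=\chi(H^0X)-\chi(H^1X)$. This function is additive by \eqref{eq:six}. It is non-negative, and $\chi(X)=0$ forces $H^1X=0$. Let $X_1\subseteq X_2\subseteq\cdots\subseteq X$ be a chain in $\cB$. The integers $\chi(X_i)$ are non-decreasing and bounded by $\chi(X)$, so we may assume that they are all equal. Factoring out $X_1$, we may assume that they are zero. Then $X_i=H^0X_i$ is a finitely generated submodule of $H^0X=F/K$, and its preimage in $F$ has rank $\rho(K)$. By Lemma \ref{lem:acc} the chain is stationary.

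Finally, let $Z$ be any subobject in $\cH$ of some $X\in\cB$. Choose $Z'\subseteq Z$ maximal among the subobjects which lie in $\cB$. For a morphism $G\to Z$ with $G\in\cB$, the image of $Z'\oplus G\to X$ lies in $\cB$, and hence equals $Z'$. By (N2) we get $Z=Z'$. So all subobjects of $X$ lie in $\cB$, and (N3) follows.
\end{proof}

\section{Coherence of rings and of Lie algebras.}
Here we prove the three theorems announced in the Introduction. The first is obtained by showing that noetherian torsion pairs ascend along PBW extensions. The second uses the first twice, for a Rees ring and for a polynomial ring. The third is independent of the other two.

\subsection{The Hilbert basis theorem for PBW extensions.}\label{ss:Hilbert}
Our definition is a variant of that of PBW rings in \cite{BGV}. Fix a total order $\preceq$ on $\NN^n$ which is compatible with addition, and in which every element has finitely many predecessors. Fix a non-empty subset $\Sigma\subseteq\NN^n$ such that $\alpha+\beta\in\Sigma$ implies $\alpha\in\Sigma$. Let $T\subseteq S$ be rings, and let $(x_\alpha)_{\alpha\in\Sigma}$ be a basis of $S$ as a right $T$-module, with $x_0=1$. For $\alpha\in\NN^n$ put
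$$S_\alpha=\bigoplus_{\gamma\in\Sigma,\ \gamma\preceq\alpha}x_\gamma T,\qquad S_\alpha^-=\bigoplus_{\gamma\in\Sigma,\ \gamma\prec\alpha}x_\gamma T.$$
We call $T\subseteq S$ a \emph{PBW extension} if the following hold for all $\alpha,\beta\in\Sigma$.
\begin{enumerate}[(P1)]
\item There is an automorphism $\sigma_\alpha$ of $T$ with $tx_\alpha\in x_\alpha\sigma_\alpha(t)+S_\alpha^-$ for all $t\in T$.
\item $x_\alpha x_\beta\in S_{\alpha+\beta}$, and if $\alpha+\beta\in\Sigma$ the coefficient of $x_{\alpha+\beta}$ in $x_\alpha x_\beta$ is a unit.
\end{enumerate}
The $\sigma_\alpha$ are the \emph{twists}. By (P1), $S_\alpha$ and $S_\alpha^-$ are $T$-bimodules, and $L_\alpha=S_\alpha/S_\alpha^-$ is invertible for $\alpha\in\Sigma$. The functor $L_\alpha\otimes_T-$ twists the action on a module by $\sigma_\alpha$. By (P2), $S_\alpha S_\beta\subseteq S_{\alpha+\beta}$, and multiplication induces isomorphisms
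\begin{equation}\label{eq:L}
L_\alpha\otimes_TL_\beta\cong L_{\alpha+\beta}\qquad(\alpha+\beta\in\Sigma).
\end{equation}
Induction along $\preceq$ shows that the $x_\alpha$ also form a left basis, defining the same $S_\alpha$. So the notion is left-right symmetric.

\begin{example}\label{ex:PBW}
(i) An Ore extension $T[x;\sigma,\delta]$ with $\sigma$ bijective is a PBW extension, with $\Sigma=\NN$ and $x_a=x^a$. Its twists are powers of $\sigma^{-1}$.

(ii) So is $T[x^{\pm1};\sigma]$. Take for $\Sigma$ the union of the two axes of $\NN^2$, put $x_{(a,0)}=x^a$ and $x_{(0,b)}=x^{-b}$, and order first by total degree.

(iii) Let $S$ be a $\Bbbk$-algebra with an exhaustive algebra filtration $T=F_0\subseteq F_1\subseteq\cdots$ such that $\gr S=T\otimes_\Bbbk\Lambda$, where $\Lambda$ is commutative, connected graded and finitely generated. Write $\Lambda=\Bbbk[\xi_1,\dots,\xi_n]/I$ with the $\xi_i$ homogeneous of positive degree. Order the monomials by degree and then lexicographically. Let $\Sigma$ be the complement of the set of leading exponents of $I$, and let $x_\alpha$ be a lift of $\xi^\alpha$. Then $T\subseteq S$ is a PBW extension with trivial twists.
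\end{example}

Given a torsion pair $(\cN,\cM)$ over $T$, we denote by $\cN_S$ and $\cM_S$ the classes of $S$-modules whose restrictions to $T$ lie in $\cN$ and in $\cM$, respectively.

\begin{proposition}\label{prop:Hilbert}
Let $T\subseteq S$ be a PBW extension, and let $(\cN,\cM)$ be a noetherian torsion pair over $T$. Assume that twisting by each $\sigma_\alpha^{\pm1}$ preserves $\cN$ and $\cM$. Then $(\cN_S,\cM_S)$ is a noetherian torsion pair over $S$.
\end{proposition}
\begin{proof}
All tensor products are over $T$. Let $B$ be one of the bimodules $L_\alpha$, $S_\alpha$, $S_\alpha^-$, $S/S_\alpha$ or $S$. It is free as a right module, and it has an exhaustive filtration, indexed by $\NN$, whose non-zero quotients are of the form $L_\gamma$. Hence $B\otimes-$ preserves both $\cN$ and $\cM$, and it induces an exact endofunctor of the heart $\cH$.

If $N$ is the largest $T$-submodule in $\cN$ of an $S$-module, then $SN$ is a quotient of $S\otimes N$, and so $SN=N$. Thus $(\cN_S,\cM_S)$ is a torsion pair. It is admissible, since $S=S\otimes T\in\cM$. Let $\cH_S$ be its heart. Restriction gives an exact functor $\cH_S\to\cH$ which kills no non-zero object, and its left adjoint is $S\otimes-$. Consequently the class $\{S\otimes X\mid X\in\cG\}$ contains $S$ and satisfies (N1) and (N2).

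It remains to show that $Y=S\otimes X$ is noetherian in $\cH_S$ for $X\in\cG$. In $\cH$, the objects $Y_\alpha=S_\alpha\otimes X$ form an ascending sequence of subobjects of $Y$, and they satisfy the hypothesis of Lemma \ref{lem:union}. Let $Z$ be a subobject of $Y$ in $\cH_S$, and let $\alpha\in\Sigma$. Since $L_\alpha\otimes-$ is an autoequivalence of $\cH$, there is a unique subobject $Z(\alpha)\subseteq X$ with
$$\operatorname{im}\big(Z\cap Y_\alpha\to L_\alpha\otimes X\big)=L_\alpha\otimes Z(\alpha).$$
These subobjects play the role of the ideals of leading coefficients. We claim that
\begin{equation}\label{eq:monotone}
Z(\alpha)\subseteq Z(\beta+\alpha)\qquad\text{whenever }\beta+\alpha\in\Sigma.
\end{equation}
Put $E=Z\cap Y_\alpha$. The action morphism $S_\beta\otimes Z\to Z$ is natural in $Z\in\cH_S$, so the composite $S_\beta\otimes E\to S_\beta\otimes Y\to Y$ factors through $Z$. It also factors through $Y_{\beta+\alpha}$, because $S_\beta S_\alpha\subseteq S_{\beta+\alpha}$. Its projection to $L_{\beta+\alpha}\otimes X$ is the composite
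$$S_\beta\otimes E\twoheadrightarrow L_\beta\otimes E\twoheadrightarrow L_\beta\otimes L_\alpha\otimes Z(\alpha)\hookrightarrow L_\beta\otimes L_\alpha\otimes X\cong L_{\beta+\alpha}\otimes X.$$
By \eqref{eq:L}, the image is $L_{\beta+\alpha}\otimes Z(\alpha)$. This proves \eqref{eq:monotone}.

Suppose that $Z\subseteq Z'$ and that $Z(\alpha)=Z'(\alpha)$ for all $\alpha\in\Sigma$. Induction along $\preceq$ gives $Z\cap Y_\alpha=Z'\cap Y_\alpha$ for all $\alpha$, and so $Z=Z'$ by Lemma \ref{lem:union}. Hence, given a strictly ascending chain $Z_1\subsetneq Z_2\subsetneq\cdots$ in $Y$, we can choose $\alpha_j\in\Sigma$ with $Z_j(\alpha_j)\neq Z_{j+1}(\alpha_j)$. By Dickson's lemma, there are $j_1<j_2<\cdots$ such that the $\alpha_{j_s}$ are non-decreasing in every coordinate. Then \eqref{eq:monotone} gives
$$Z_{j_s}(\alpha_{j_s})\subsetneq Z_{j_s+1}(\alpha_{j_s})\subseteq Z_{j_{s+1}}(\alpha_{j_{s+1}})$$
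for all $s$. This is impossible, because $X$ is noetherian.
\end{proof}

We can now prove Theorem {\bf A}.

\begin{theorem}\label{thm:rings}
Let $R$ be a hereditary ring with a rank function $\rho$, and let $R=S^{(0)}\subseteq\dots\subseteq S^{(r)}=S$ be successive PBW extensions. Assume that every twist restricts to an automorphism of $R$ which preserves $\rho$. Then every finitely generated $S$-module which is flat over $R$ is finitely presented, and $S$ is left and right coherent.
\end{theorem}
\begin{proof}
An automorphism of $R$ which preserves $\rho$ also preserves $\chi$, and hence the classes $\cN_R$ and $\cM_R$. So the twists of $S^{(i)}\subseteq S^{(i+1)}$, and their inverses, preserve the classes of $S^{(i)}$-modules whose restrictions to $R$ lie in $\cN_R$ or in $\cM_R$. By Propositions \ref{prop:base} and \ref{prop:Hilbert}, these classes form a noetherian torsion pair for every $i$. Since flat $R$-modules lie in $\cM_R$, Proposition \ref{prop:coherent} gives the assertions for left modules. Those for right modules follow by symmetry.
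\end{proof}

\begin{corollary}\label{cor:rings}
Let $R$ be a hereditary ring with a rank function. The following rings are coherent.
\begin{enumerate}[(i)]
\item The polynomial rings $R[x_1,\dots,x_n]$.
\item When $R$ is a fir, the iterated Ore extensions $R[x_1;\sigma_1,\delta_1]\cdots[x_n;\sigma_n,\delta_n]$ in which each $\sigma_i$ is an automorphism with $\sigma_i(R)=R$.
\item When $R$ is a $\Bbbk$-algebra, the crossed products $R\#_\omega H$, where $H$ is a connected Hopf algebra whose associated graded algebra for the coradical filtration is commutative and finitely generated.
\end{enumerate}
\end{corollary}
\begin{proof}
Only (iii) needs comment. The product of $R\#_\omega H$ is
$$(a\#g)(b\#h)=\sum a(g_{(1)}\cdot b)\,\omega(g_{(2)},h_{(1)})\#g_{(3)}h_{(2)}.$$
For $g$ in the term $H_m$ of the coradical filtration we have $\Delta(g)\in1\otimes g+H\otimes H_{m-1}$. So the spaces $R\otimes H_m$ form an algebra filtration with associated graded algebra $R\otimes\gr H$, and Example \ref{ex:PBW}(iii) applies.
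\end{proof}

By a theorem of Zhuang \cite{Zhuang}, item (iii) covers all connected Hopf algebras of finite Gelfand--Kirillov dimension over an algebraically closed field of characteristic zero.

\subsection{Lie algebras with a free ideal of finite codimension.}
Homological methods determine an ideal of relations $\fk r$ only modulo $[\fk r,\fk r]$. We begin with a situation in which nothing is lost in this way.

\begin{lemma}\label{lem:linear}
Let $\fk f'\subseteq\fk f''$ be the free Lie algebras on sets $Y'\subseteq Y''$. Let $\fk a\subseteq\fk r$ be ideals of $\fk f''$ with $\fk r\cap\fk f'\subseteq\fk a$. Assume that $\fk a$ is generated by elements of degree at most one in the letters of $Y''\setminus Y'$. If $\fk r=\fk a+[\fk r,\fk r]$, then $\fk r=\fk a$.
\end{lemma}
\begin{proof}
Put $\fk h=\fk f''/\fk a$. Let $\fk b\subseteq E\subseteq\fk h$ be the images of $\fk f'$ and of the space of elements of degree at most one. Then $E$ is a $\fk b$-module under the bracket, and we write this action as $b\cdot v$. Let $\fk h'$ be the free Lie algebra on the vector space $E$, modulo the relations $[b,v]=b\cdot v$ for $b\in\fk b$ and $v\in E$. By induction on the length of brackets, the evident map $\fk f''\to\fk h'$ sends each element of degree at most one to its image in $E$. So it is onto and kills $\fk a$, and it induces an inverse of $\fk h'\to\fk h$. Therefore $U(\fk h)$ is the tensor algebra of $E$ modulo the relations $bv-vb=b\cdot v$.

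Choose a complement $V$ of $\fk b$ in $E$, a basis of $V$, and a well-ordered basis of $\fk b$. On basis elements, use the reductions $vb\mapsto bv-b\cdot v$ and $b'b\mapsto bb'+[b',b]$ for $b'>b$. The only overlaps are $b''b'b$ and $vb'b$. They are resolved, as in the usual proof of the PBW theorem, by the Jacobi identity in $\fk b$ and by the module identity in $E$. By the diamond lemma \cite{Bergman}, a basis of $U(\fk h)$ is given by the ordered monomials in $\fk b$ followed by arbitrary words in $V$. Hence $V$ generates a free Lie algebra $\fk l=\bigoplus_{m\geq1}\fk l_m$ in $\fk h$, and $\fk l\cap\fk b=0$. Induction on $m$ gives $[\fk b,\fk l_m]\subseteq\fk b\oplus\fk l_{\leq m}$, so that $\fk h=\fk b\oplus\fk l$.

The ideal $\fk p=\fk r/\fk a$ meets $\fk b$ trivially. So every non-zero $f\in\fk p$ has a top component $\bar f\in\fk l_m$ with $m\geq1$. If $\bar f\in\fk l_m$ and $\bar g\in\fk l_{m'}$, then
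$$[f,g]\in[\bar f,\bar g]+\fk b\oplus\fk l_{<m+m'}.$$
Thus the top components span a graded subalgebra of $\fk l$. By the Shirshov--Witt theorem it is free on homogeneous elements $\bar f_j$, with $f_j\in\fk p$. The $f_j$ generate $\fk p$, by induction on the degree. They do so freely, since the part of highest weighted degree of a relation among the $f_j$ would be a relation among the $\bar f_j$. So $\fk p$ is free, and $\fk p=[\fk p,\fk p]$ forces $\fk p=0$.
\end{proof}

Until the end of Proposition \ref{prop:prolong}, let $\fk g$ be a \emph{finitely generated} Lie algebra with a free ideal $\fk n$ of finite codimension. Choose $t_1,\dots,t_n\in\fk g$ lifting a basis of $\fk g/\fk n$, so that
\begin{equation}\label{eq:tt}
[t_i,t_j]=\sum_lc_{ij}^lt_l+u_{ij}\qquad(i<j),
\end{equation}
with $c_{ij}^l\in\Bbbk$ and $u_{ij}\in\fk n$. Choose a finite set $X\subseteq\fk n$ which contains the $u_{ij}$ and which, together with the $t_i$, generates $\fk g$. Let $\widehat{\fk g}$ be the Lie algebra with these generators and with only the relations \eqref{eq:tt}. It is finitely presented and maps onto $\fk g$.

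Let $\fk f$ be the free Lie algebra on symbols $y_{\alpha,x}$, for $\alpha\in\NN^n$ and $x\in X$. Let $\fk f_e$ be the subalgebra generated by the symbols with $|\alpha|\leq e$. Define
$$q:\fk f\to\widehat{\fk g},\qquad y_{\alpha,x}\mapsto(\ad t_1)^{\alpha_1}\cdots(\ad t_n)^{\alpha_n}(x),$$
and let $p:\fk f\to\fk n$ be the composite of $q$ with $\widehat{\fk g}\to\fk g$. We put
$$\fk r=\ker p,\qquad\fk r_e=\fk r\cap\fk f_e,\qquad\fk n_e=p(\fk f_e).$$

\begin{lemma}\label{lem:der}
There are derivations $\partial_1,\dots,\partial_n$ of $\fk f$ such that
$$q\circ\partial_i=\ad t_i\circ q\qquad\text{and}\qquad\partial_iy_{\alpha,x}\in y_{\alpha+\epsilon_i,x}+\fk f_{|\alpha|}.$$
Moreover, the kernel of $\widehat{\fk g}\to\fk g$ is $q(\fk r)$.
\end{lemma}
\begin{proof}
We show by induction on $e=|\alpha|$ that $[t_i,q(y_{\alpha,x})]\in q(y_{\alpha+\epsilon_i,x}+\fk f_e)$. The inductive hypothesis gives $[t_i,q(\fk f_d)]\subseteq q(\fk f_{d+1})$ for $d<e$. Consider a word of length $e+1$ in the operators $\ad t_j$, applied to $x$. Exchanging two adjacent distinct letters changes it, up to sign, by the term in which that pair is replaced by an operator $\sum_lc_{ij}^l\ad t_l+\ad u_{ij}$. This term lies in $q(\fk f_e)$, because $u_{ij}\in q(\fk f_0)$. Reordering the word proves the claim. As $\fk f$ is free, we may then define $\partial_i$ on the generators.

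It follows that $\sum_i\Bbbk t_i+q(\fk f)$ is a subalgebra containing the generators, so it equals $\widehat{\fk g}$. The last assertion holds because the $t_i$ are linearly independent modulo $\fk n$.
\end{proof}

Put $A=U(\fk n)$, and consider the left ideals
$$\Omega_e=A\fk n_e=\sum_{|\alpha|\leq e,\ x\in X}A\,p(y_{\alpha,x}).$$
Let $C=A[\xi_1,\dots,\xi_n]$ be the polynomial ring in central variables of degree one, and let $F$ be the free graded $C$-module with basis $(v_x)_{x\in X}$ in degree zero. For $e\geq1$, let $K_e$ be the kernel of the $A$-linear surjection
\begin{equation}\label{eq:symbol}
F_e\to\Omega_e/\Omega_{e-1},\qquad\xi^\alpha v_x\mapsto p(y_{\alpha,x}).
\end{equation}

\begin{lemma}\label{lem:symbols}
There is $e_0\geq1$ such that $K_{e+1}=\sum_i\xi_iK_e$ for all $e\geq e_0$.
\end{lemma}
\begin{proof}
By the PBW theorem, the spaces $U_e=\bigoplus_{|\alpha|\leq e}At^\alpha$ filter $U(\fk g)$, with associated graded ring $C$. Let $S=\bigoplus_eU_ez^e$ be the Rees ring, so that $S/zS=C$. Give weight $0$ to $A$, weight $1$ to $z$, and weight $2$ to each $zt_i$. The resulting filtration of $S$ has as associated graded ring a polynomial ring over $A$ in $n+1$ central variables. By Example \ref{ex:PBW}(iii) and Theorem \ref{thm:rings}, both $S$ and $C$ are coherent.

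Put
$$J_e=\Omega_e\oplus\bigoplus_{0<|\alpha|\leq e}At^\alpha\ \subseteq\ U_e.$$
We check by induction on $e$ that $t_iJ_e\subseteq J_{e+1}$. For $a\in A$ and $b\in\fk n_e$ we have
$$t_iab=[t_i,a]b+a[t_i,b]+abt_i\in J_{e+1},\qquad t_iat^\alpha=[t_i,a]t^\alpha+at_it^\alpha.$$
So it is enough to see that $t_it^\alpha-t^{\alpha+\epsilon_i}\in J_e$ when $|\alpha|=e\geq1$. Reordering the letters writes this difference as a linear combination of products of $e-1$ letters $t_j$ and one factor $\sum_lc_{jj'}^lt_l+u_{jj'}$. Such products lie in $J_e$ by the inductive hypothesis, since $t_j\in J_1$ and $u_{jj'}\in J_0$.

Thus $J=\bigoplus_eJ_ez^e$ is a left ideal of $S$. The identity $[t_i,b]=t_ib-bt_i$ shows that it is generated by $X$ and the $zt_i$. Hence $J$ is finitely presented over $S$, and $J/zJ$ is finitely presented over $C$. By coherence of $C$, so is the kernel $G$ of $J/zJ\to S/zS$. We have $G_0=0$ and, for $e\geq1$,
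$$G_e=(J_e\cap U_{e-1})/J_{e-1}\cong\Omega_e/\Omega_{e-1}.$$
For $w\in\Omega_e$ we have $wt_i\in J_1\subseteq J_e$, so $\xi_i$ sends the class of $w$ to the class of $[t_i,w]$. Together with Lemma \ref{lem:der}, this shows that the maps \eqref{eq:symbol} form a $C$-linear surjection $F_{\geq1}\to G$. Its source is finitely generated and its target is finitely presented. So its kernel $\bigoplus_{e\geq1}K_e$ is finitely generated.
\end{proof}

\begin{proposition}\label{prop:prolong}
For $e\geq e_0$, the ideal $\fk r_{e+1}$ of $\fk f_{e+1}$ is generated by $\fk r_e,\partial_1\fk r_e,\dots,\partial_n\fk r_e$.
\end{proposition}
\begin{proof}
Let $\Phi_e$ be the free $A$-module on the symbols $dy_{\alpha,x}$ with $|\alpha|\leq e$. Let $d:\fk f_e\to\Phi_e$ be the Fox derivative, which is determined by
\begin{equation}\label{eq:Fox}
d[f,g]=p(f)\,dg-p(g)\,df.
\end{equation}
Let $P_e$ be the kernel of the map $\Phi_e\to A$, $dy_{\alpha,x}\mapsto p(y_{\alpha,x})$, whose image is $\Omega_e$. The standard exact sequence of a presentation \cite[Chapter VII]{HS} identifies $\fk r_e/[\fk r_e,\fk r_e]$ with the kernel of the corresponding map over $U(\fk n_e)$. Since $A$ is free over $U(\fk n_e)$, the map $d$ induces an isomorphism
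\begin{equation}\label{eq:relmod}
A\otimes_{U(\fk n_e)}\fk r_e/[\fk r_e,\fk r_e]\cong P_e.
\end{equation}

Let $\lambda_e:\Phi_e\to F_e$ be the $A$-linear map which kills $\Phi_{e-1}$ and sends $dy_{\alpha,x}$ to $\xi^\alpha v_x$ for $|\alpha|=e$. As $\Phi_{e-1}$ maps onto $\Omega_{e-1}$, we have an exact sequence
$$0\to P_{e-1}\to P_e\xrightarrow{\ \lambda_e\ }K_e\to0\qquad(e\geq1).$$
Furthermore,
$$\lambda_{e+1}(d\,\partial_if)=\xi_i\lambda_e(df)\qquad(f\in\fk f_e).$$
Indeed, both sides agree on generators by Lemma \ref{lem:der}. Both also satisfy the rule \eqref{eq:Fox} as functions of $f$; on the left this holds because $\lambda_{e+1}$ kills $\Phi_e$. Lemma \ref{lem:symbols} now gives, for $e\geq e_0$,
$$P_{e+1}=A\,d(\fk r_e)+\sum_iA\,d(\partial_i\fk r_e).$$

Let $\fk a\subseteq\fk r_{e+1}$ be the ideal of $\fk f_{e+1}$ generated by $\fk r_e$ and the $\partial_i\fk r_e$. By \eqref{eq:relmod} and the faithful flatness of $A$ over $U(\fk n_{e+1})$, we get $\fk r_{e+1}=\fk a+[\fk r_{e+1},\fk r_{e+1}]$. By the Leibniz rule, the elements of $\partial_i\fk f_e$ have degree at most one in the symbols $y_{\alpha,x}$ with $|\alpha|=e+1$. So Lemma \ref{lem:linear} applies to $\fk f_e\subseteq\fk f_{e+1}$, and $\fk r_{e+1}=\fk a$.
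\end{proof}

Theorem {\bf B} follows.

\begin{theorem}\label{thm:Lie}
Let $\fk g$ be a Lie algebra over $\Bbbk$ with a free ideal $\fk n$ of finite codimension. Then $U(\fk g)$ is coherent, and every finitely generated subalgebra of $\fk g$ is finitely presented and of type $FP_\infty$.
\end{theorem}
\begin{proof}
By Example \ref{ex:PBW}(iii), $U(\fk g)$ is a PBW extension of the fir $U(\fk n)$, so it is coherent by Theorem \ref{thm:rings}. By the Shirshov--Witt theorem, every subalgebra of $\fk g$ again has a free ideal of finite codimension. We may therefore assume that $\fk g$ is finitely generated and prove the remaining assertions for $\fk g$ itself.

The trivial module is then finitely presented over a coherent ring, so $\fk g$ is of type $FP_\infty$. The Lie algebra $\fk n_{e_0}$ is free and finitely generated, hence finitely presented. So $\fk r_{e_0}$ is finitely generated as an ideal of $\fk f_{e_0}$. By Proposition \ref{prop:prolong} and Lemma \ref{lem:der}, the ideal of $\widehat{\fk g}$ generated by $q(\fk r_{e_0})$ contains $q(\fk r_e)$ for every $e$. It is therefore the whole kernel of $\widehat{\fk g}\to\fk g$. As $\widehat{\fk g}$ is finitely presented, so is $\fk g$.
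\end{proof}

\subsection{The counterexamples.}
We finish with Theorem {\bf C}. A left and right B\'ezout domain is semihereditary and embeds in a division ring, so it has a rank function. Hence the two examples test the two hypotheses of Theorem \ref{thm:rings} separately. The first one is a von Neumann regular ring. Polynomial rings over such rings have been studied before, see for instance \cite{Pillay}, and we claim no novelty for it.

\begin{theorem}\label{thm:sharp}
There are a hereditary ring $R_1$ and a left and right B\'ezout domain $R_2$ such that neither $R_1[x]$ nor $R_2[x]$ is right coherent.
\end{theorem}
\begin{proof}
Fix a non-principal ultrafilter on the positive integers, and let $V$ be the ultraproduct of the matrix rings $M_m(\mathbb F_2)$. It is von Neumann regular. Along the diagonal of $M_m(\mathbb F_2)$ place consecutive blocks of sizes $2,3,4,\dots$, as many as fit. For each $j\geq1$, the block of size $j+1$ is present for almost all $m$. Its matrix units define non-zero elements $e^{(j)}_{rs}\in V$, for $0\leq r,s\leq j$. Consider the block diagonal matrices over $\mathbb F_2[x]$ whose block of size $j+1$ is
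$$\sum_{r=0}^{j-1}\big(xe^{(j)}_{rr}-e^{(j)}_{r,r+1}\big).$$
They have degree at most one, so they define an element $f\in V[x]$.

If $g\in V[x]$ satisfies $fg=0$, then $e^{(j)}_{0,r+1}g=xe^{(j)}_{0r}g$ for $r<j$, and hence $e^{(j)}_{0j}g=x^je^{(j)}_{00}g$. So $e^{(j)}_{00}g=0$ whenever $j>\deg g$. On the other hand, the element $g_j=\sum_{r=0}^jx^re^{(j)}_{r0}$ satisfies $fg_j=0$ and $e^{(j)}_{00}g_j\neq0$. Thus the right annihilator of $f$ is not finitely generated, and $V[x]$ is not right coherent.

The same argument applies to any subring of $V$ which contains the coefficients of $f$ and all the $e^{(j)}_{rs}$. By repeatedly adjoining quasi-inverses, we find such a subring $R_1$ which is countable and regular. Countably generated one-sided ideals of a regular ring are projective \cite[Chapter 2]{Goodearl}, so $R_1$ is hereditary.

Now let $\varphi$ be the Frobenius automorphism of $\mathbb F_{2^m}$. The ring $\mathbb F_{2^m}[y;\varphi]$ is a left and right principal ideal domain. The element $y^m-1$ is central in it, and the quotient by this element is $\mathrm{End}_{\mathbb F_2}(\mathbb F_{2^m})\cong M_m(\mathbb F_2)$. The ultraproduct $R_2$ of these domains is a left and right B\'ezout domain, and it has a central element $c$ with $R_2/cR_2\cong V$. If $R_2[x]$ were right coherent, its quotient $V[x]$ by the central element $c$ would be right coherent too, which it is not.
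\end{proof}

\end{document}
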